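\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\A}{\mathsf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Uniqueness of weak solutions for the two-dimensional\\ nonlocal Abels--Garcke--Gr\"un model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frigeri proved that the nonlocal Cahn--Hilliard/Navier--Stokes system with unmatched densities has global weak solutions, and left their uniqueness and the energy identity open in two dimensions. We prove both for the logarithmic potential. Density, viscosity and mobility may all depend on the order parameter. The initial velocity is only square integrable. The initial order parameter is only measurable and may take the pure values $\pm1$. The main step is a Morrey estimate for the diffusive flux that is scale invariant down to the initial time.
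\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded smooth domain and $T>0$. The nonlocal version \cite{F} of the model of Abels, Garcke and Gr\"un \cite{AGG} is
\begin{equation}\label{sys}
\begin{gathered}
(\rho u)_t+\dv(u\otimes M)-\dv(2\nu(\vp)\D u)+\nabla\pi=\mu\nabla\vp+h,\qquad \dv u=0,\\
\vp_t+u\cdot\nabla\vp=\dv q,\qquad q=m(\vp)\nabla\mu,\qquad \mu=a\vp-J*\vp+F'(\vp),\\
\rho=\bar\rho+\beta\vp,\qquad M=\rho u-\beta q,
\end{gathered}
\end{equation}
with $u=0$ and $q\cdot n=0$ on $\partial\Omega$, and initial data $(u_0,\vp_0)$. Here $\D$ is the symmetric gradient, $(J*f)(x)=\int_\Omega J(x-y)f(y)\,dy$ and $a=J*1$. Note that $\rho_t+\dv M=0$.

Let $\bH$ and $\bV$ be the closures of the solenoidal test fields in $L^2$ and $H^1_0$. Let $\bW=\bV\cap H^2$, and let $\PP$ be the Leray projection. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. We assume:
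\begin{itemize}
\item[(H1)] $J\in W^{1,1}(\R^2)$ is even and $a\ge0$.
\item[(H2)] $\bar\rho>|\beta|$, and $m\in C^{1,1}([-1,1])$ and $\nu\in C^{0,1}([-1,1])$ are positive.
\item[(H3)] $F(s)=\vartheta[(1+s)\log(1+s)+(1-s)\log(1-s)]+F_2(s)$, where $\vartheta>0$, $F_2\in C^{2,1}([-1,1])$ and $F''(s)+a(x)\ge c_0>0$.
\item[(H4)] $h\in L^2(\Omega\times(0,T))$, $u_0\in\bH$, and $\vp_0$ is measurable with $|\vp_0|\le1$ and $|\fint_\Omega\vp_0|<1$.
\end{itemize}
These are the hypotheses of \cite{F}, specialized to two dimensions, the logarithmic singularity and square integrable forces.

A \emph{weak solution} is a pair
\[
u\in C_w([0,T];\bH)\cap L^2(0,T;\bV),\qquad \vp\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)'),
\]
with $|\vp|<1$ a.e.\ and $\mu\in L^2(0,T;H^1)$, that takes the initial data and satisfies, in $\mathcal D'(0,T)$,
\begin{align}
\tfrac{d}{dt}(\rho u,z)-(u,M\cdot\nabla z)+(2\nu(\vp)\D u,\D z)&=(h-\vp\nabla\mu,z)&&\forall z\in\bW,\label{wNS}\\
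\tfrac d{dt}(\vp,\eta)&=(\vp u-q,\nabla\eta)&&\forall\eta\in H^1(\Omega).\label{wCH}
\end{align}
This is the notion of \cite{F}, with the flux term written as it is in the proofs there and in \cite{GGGP}. The energy is
\[
\mathcal E=\frac12\int_\Omega\rho|u|^2+E(\vp),\qquad
E(\vp)=\frac14\int_\Omega\!\int_\Omega J(x-y)(\vp(x)-\vp(y))^2+\int_\Omega F(\vp).
\]

\subsection*{Known results}
\begin{itemize}
\item Frigeri \cite[Theorem 1]{F} proved, in particular, that under (H1)--(H4) there is a weak solution for which \eqref{EE} below holds with ``$\le$'' for $s=0$ and all $t$. His final remark leaves uniqueness and the energy identity open in two dimensions.
\item For equal densities and constant viscosity, uniqueness of weak solutions is due to Frigeri, Gal and Grasselli \cite{FGG}; see also \cite{GGG}. The authors of \cite{FGG} remark that it seems out of reach if the viscosity depends on $\vp$.
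\item The strongest results I know for \eqref{sys} are those of Gal, Giorgini, Grasselli and Poiatti \cite{GGGP}. They assume \emph{constant mobility} and treat a class of potentials containing the logarithmic one. They construct global strong solutions when $u_0\in\bV$ and $F'(\vp_0)\in H^1$. They prove that \emph{strong} solutions are unique if, in addition, $\|\vp_0\|_{L^\infty}<1$ or $\beta=0$. They also show that weak solutions satisfying the energy inequality are strong, are separated from $\pm1$, and satisfy the energy identity on $[\tau,T]$ for each $\tau>0$. This does not exclude branching at $t=0$.
\end{itemize}

\subsection*{New results}

\begin{thm}\label{main}
Assume (H1)--(H4). Then \eqref{sys} has exactly one weak solution. It satisfies
\[
u\in C([0,T];\bH),\qquad \sqrt t\,u_t,\ \sqrt t\,\nabla^2u\in L^2(\Omega\times(0,T)),\qquad 1-|\vp(x,t)|\ge ct
\]
for some $c>0$. For all $0\le s\le t\le T$,
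\begin{equation}\label{EE}
\mathcal E(t)+\int_s^t\!\!\int_\Omega\big(2\nu(\vp)|\D u|^2+m(\vp)|\nabla\mu|^2\big)=\mathcal E(s)+\int_s^t(h,u).
\end{equation}
\end{thm}

Uniqueness holds among all weak solutions, with no energy inequality and no smallness assumption. The data may be completely segregated, that is, $\vp_0=\pm1$ a.e. To my knowledge the uniqueness statement is new even for equal densities and constant mobility, if $\nu$ is not constant. For $\beta\ne0$ it is new even for the strong solutions of \cite{GGGP} with $\|\vp_0\|_{L^\infty}=1$. No claim is made about three dimensions or about other singularities of $F$.

For $x_0\in\overline\Omega$ put $\Omega_r=\Omega_r(x_0)=\Omega\cap B_r(x_0)$ and $Q_r(x_0,t_0)=\Omega_r\times(t_0-r^2,t_0)$. Theorem \ref{main} rests on the following estimate. Its proof uses \eqref{wCH} but not \eqref{wNS}.

\begin{thm}\label{scalar}
For every weak solution there are $c,C,\alpha>0$ such that $1-|\vp|\ge ct$ and, for all $x_0\in\overline\Omega$, $0<t_0\le T$ and $0<r\le c\sqrt{t_0}$,
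\begin{equation}\label{morrey}
\osc_{Q_r(x_0,t_0)}\vp+\frac1{r^2}\iint_{Q_r(x_0,t_0)}|q|^2\le C\Big(\frac r{\sqrt{t_0}}\Big)^{\alpha}.
\end{equation}
\end{thm}

Near a pure phase, $v=1\mp\vp$ solves a perturbation of the logarithmic diffusion equation $v_t=\Delta\log v$. Local estimates for this equation depend on norms of $\log v$ \cite{DGL}, which we do not control as $t\to0$. We use instead a global barrier built from the Neumann function of $\Omega$ (Section \ref{s2}). It gives the oscillation bound in Section \ref{s3} and the flux bound in Section \ref{s4}. Estimate \eqref{morrey} yields scale invariant maximal regularity for the momentum equation and its adjoint (Section \ref{s5}). In Section \ref{s6} we prove uniqueness by duality. A cancellation there removes the need to estimate the difference of the two fluxes.

We borrow several methods: De Giorgi's iteration with intrinsic scaling \cite{DB}, logarithmic test functions in the style of Nash and Moser, the Chen--DiBenedetto argument for expansion of positivity \cite{CD}, and Widman's hole filling \cite{W}. Time weights and duality have been used for finite energy solutions of the inhomogeneous Navier--Stokes equations; see \cite{Da,HSWZ,Sk}.

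\section{Preliminaries and the barrier inequality}\label{s2}

Constants may depend on the data, on $T$ and on the solutions considered. They do not depend on base points, times, radii or levels. All time intervals lie in $[0,T]$. Recall that $u\in L^4(\Omega\times(0,T))$, $q\in L^2(\Omega\times(0,T))$ and $\vp\in C([0,T];L^2)$, and that the mean of $\vp$ is conserved.

Fix $r_0\le1/4$ so small that every $\Omega_r(x_0)$ with $r\le4r_0$ is star-shaped with respect to a disc of radius $r/8$ contained in it. On these sets the Poincar\'e--Sobolev and Trudinger inequalities hold uniformly. Thus for $B=\Omega_r$, $f_B=\fint_Bf$ and $p<\infty$,
\begin{equation}\label{PT}
\Big(\fint_B|f-f_B|^p\Big)^{1/p}\le C_p\|\nabla f\|_{L^2(B)},\qquad
\log\fint_Be^{|f-f_B|}\le C\big(1+\|\nabla f\|_{L^2(B)}^2\big).
\end{equation}
In particular, if $f=0$ on a subset of $B$ of measure $\theta r^2$, then
\begin{equation}\label{P0}
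\Big(\fint_B|f|^p\Big)^{1/p}\le C_p\,\theta^{-1/p}\|\nabla f\|_{L^2(B)}.
\end{equation}
From now on $r\le r_0$.

\subsection*{The equation for one phase}
Let $\varsigma\in\{1,-1\}$, $v=1-\varsigma\vp\in(0,2)$ and $j=-\varsigma q$. Then $v_t+u\cdot\nabla v=\dv j$, with zero flux at the boundary. By (H1)--(H3),
\begin{equation}\label{flux1}
j=\A\nabla v+G,\qquad |G|\le C,\qquad \frac c{v(2-v)}\le\A:=m(\vp)(F''(\vp)+a)\le\frac C{v(2-v)}.
\end{equation}
The formula for $\mu$ shows that $\log\frac{1+\vp}{1-\vp}\in L^2(0,T;H^1)$. The same holds for $\log v$, which is a Lipschitz function of it.

Put $U=J*v/\vartheta$ and $m_0=\vartheta m(\varsigma)$. We have
\[
-\varsigma\mu=\vartheta(\log v-U)+av-\vartheta\log(2-v)-\varsigma F_2'(\vp),
\]
and $|m(\vp)-m(\varsigma)|\le Cv$. Hence
\begin{equation}\label{flux2}
|j-m_0\nabla(\log v-U)|\le C(|\nabla v|+v)\qquad\text{on }\{v\le1\}.
\end{equation}
Convolution with $J$ maps $L^\infty$ to $W^{1,\infty}$ and $L^2$ to $H^1$. With \eqref{wCH} this gives
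\begin{equation}\label{U}
|U|+|\nabla U|\le C,\qquad \|U_t\|\le C(1+\|q\|).
\end{equation}

Let $\Psi$ be $C^{1,1}$, and let $V\in L^2(0,T;H^1)$ be bounded with $V_t\in L^1$. Mollification in time gives the chain rule
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega\Psi(v,V)=-\int_\Omega j\cdot\nabla[\Psi_v(v,V)]+\int_\Omega\Psi_V(v,V)(V_t+u\cdot\nabla V).
\end{equation}
We also use \eqref{chain} when $\Psi_v$ contains a truncation of $\log v$. For this, replace $v$ by $v+\eps$ and let $\eps\to0$, using $\log v\in L^2(0,T;H^1)$. Local estimates correspond to $\Psi=f(v)V$ and $V=\chi^2$. The cutoff $\chi$ need not vanish on $\partial\Omega$.

\subsection*{The barrier}
\begin{lem}\label{green}
Let $x_0\in\overline\Omega$ and $L(x)=1+|x-x_0|/r$. There is $g\in W^{1,4}(\Omega)$ such that
\[
3\log L\le g\le6\log L+C,\qquad |\nabla g|\le C/r+g_*,\qquad\|g_*\|_{L^4}\le C,
\]
and $-\int_\Omega\nabla g\cdot\nabla\zeta\le C\fint_{\Omega_r}\zeta$ for all $0\le\zeta\in H^1(\Omega)$.
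\end{lem}

\begin{proof}
Take $B_*=B_{r/8}(y)\subset\Omega_r$ and $\ell(x)=\fint_{B_*}\log(|x-x'|/r)\,dx'$. Then $\Delta\ell=2\pi\mathbf 1_{B_*}/|B_*|$, $|\nabla\ell|\le C/r$ and $|\ell-\log L|\le C$. Outside $B_*$ we have $\ell=\log(|x-y|/r)$.

Let $d=\operatorname{dist}(y,\partial\Omega)\ge r/8$, and fix a small $d_0=d_0(\Omega)$. If $d>d_0$, put $\ell^*=0$. Otherwise write $y=\bar y-d\bar n$, where $\bar y\in\partial\Omega$ and $\bar n=n(\bar y)$, and put $y^*=\bar y+d\bar n$ and $\ell^*=\log(|x-y^*|/d)$. In both cases $\ell^*$ is harmonic in $\Omega$, $0\le\ell^*\le\log L+C$ and $|\nabla\ell^*|\le C/r$.

We claim that $|\partial_n(\ell+\ell^*)|\le C$ on $\partial\Omega$. This is clear if $d>d_0$. Otherwise let $x\in\partial\Omega$ and $e=x-\bar y$. Then $|e\cdot n(x)|+|e\cdot\bar n|\le C|e|^2$. So $|x-y|^2$ and $|x-y^*|^2$ are comparable to $|e|^2+d^2$ and differ by at most $Cd|e|^2$. The claim follows from
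\[
\partial_n(\ell+\ell^*)=e\cdot n\,\big(|x-y|^{-2}+|x-y^*|^{-2}\big)+d\,\bar n\cdot n\,\big(|x-y|^{-2}-|x-y^*|^{-2}\big).
\]

Let $g_1$ have mean zero and solve $\Delta g_1=-2\pi/|\Omega|$, $\partial_ng_1=-\partial_n(\ell+\ell^*)$. These data are compatible and bounded, so $\|g_1\|_{L^\infty}\le C\|g_1\|_{W^{1,4}}\le C$. Take $g=3(\ell+\ell^*+g_1)+C$. Then $\partial_ng=0$ and $\Delta g\le6\pi\mathbf 1_{B_*}/|B_*|$.
\end{proof}

After adding a fixed constant to $g$, the time dependent weight $\omega=r^{-2}e^{U-g}$ satisfies
\begin{equation}\label{omega}
cL^{-6}\le r^2\omega\le\tfrac14L^{-3},\qquad\text{and hence}\qquad\int_\Omega\omega\le C,\quad\|\omega\|\le C/r.
\end{equation}
By \eqref{PT} and Poincar\'e's inequality on $\Omega$, the mean of $|f-f_{\Omega_r}|^2$ over $\Omega_{2^ir}$ is at most $C(1+i)^2\|\nabla f\|^2$. Summing over $i$ gives
\begin{equation}\label{WP}
\int_\Omega|f-f_{\Omega_r}|^2\omega\le C\|\nabla f\|^2.
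\end{equation}
Let $\Theta(\zeta)=1-(1+\zeta)e^{-\zeta}$. This function increases strictly from $0$ to $1$ on $[0,\infty)$.

\begin{lem}\label{barrier}
There is $\sigma_0\in(0,1)$ with the following property. Let $N(t)\in(0,\sigma_0]$ be absolutely continuous on a compact interval. Put $V=Nr^2\omega$ and $\zeta=\log_+(V/v)$. Then
\begin{equation}\label{B}
\frac d{dt}\int_\Omega V\Theta(\zeta)+c\|\nabla\zeta\|^2\le C\fint_{\Omega_r}\zeta+r^2(N')_+\int_\Omega\min(1,\zeta)\,\omega+CN(1+r\|q\|).
\end{equation}
\end{lem}

\begin{proof}
For $\Psi(v,V)=V\Theta(\zeta)$ we have $\Psi_v=-\zeta$ and $\Psi_V=1-e^{-\zeta}\in[0,\min(1,\zeta)]$. On $\{\zeta>0\}$ we have $v<V\le\sigma_0$ and $\nabla(\log v-U)=-\nabla\zeta-\nabla g$. By \eqref{flux2}, on this set
\[
|j+m_0(\nabla\zeta+\nabla g)|\le CV(|\nabla\zeta|+|\nabla g|+1).
\]
Lemma \ref{green} and \eqref{omega} give $\|V\|\le CNr$ and $\|V(|\nabla g|+1)\|\le CN$. For small $\sigma_0$ it follows that
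\[
\int_\Omega j\cdot\nabla\zeta\le-\frac{m_0}2\|\nabla\zeta\|^2+C\fint_{\Omega_r}\zeta+CN^2.
\]
Finally, $V_t+u\cdot\nabla V=N'r^2\omega+V\big(U_t+u\cdot\nabla(U-g)\big)$. By \eqref{U} and $\|u\|\le C$, the last term has $L^1$ norm at most $CN(1+r\|q\|)$. Now apply \eqref{chain}.
\end{proof}

\section{Positivity and H\"older continuity}\label{s3}

In this section $w$ is a function of the form $\pm v+\text{const}$. Let $0<\kappa\le2$ and $\lambda>0$. In the variables $(x-x_0)/r$ and $t/(\kappa r^2)$, the function $w/\lambda$ solves an equation of the same form as $v$, with
\begin{equation}\label{scal}
(\A,u,G)\quad\text{replaced by}\quad(\kappa\A,\ \kappa ru,\ \pm\kappa rG/\lambda).
\end{equation}
The new drift is bounded in $L^4_{x,t}\cap L^\infty_tL^2_x$, uniformly in $r$ and $\kappa$.

\begin{lem}\label{DG}
Let $Q=\Omega_{2r}\times(t_0-\kappa r^2,t_0)$, $w\ge0$ on $Q$ and $\kappa r\le\lambda$. Assume one of the following.
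\begin{itemize}
\item[(a)] $\Lambda^{-1}\le\kappa\A\le\Lambda$ on $Q\cap\{w<\lambda\}$, and $\zeta=(1-w/\lambda)_+$.
\item[(b)] $w=v$, $\kappa=\lambda\le1$, and $\zeta=\log_+(\lambda/v)$.
\end{itemize}
There is $\eps_0>0$, depending on $\Lambda$ in case (a), such that $\fint_Q\zeta^2\le\eps_0$ implies $w\ge\lambda/2$ on $\Omega_r\times(t_0-\kappa r^2/2,t_0)$.
\end{lem}

\begin{proof}
Rescale by \eqref{scal}. In both cases the flux on $\{w<1\}$ is $-b\nabla\zeta+O(1)$, with $c\le b\le C$. Let
\[
k_n=\tfrac12(1-2^{-n}),\qquad Q^n=\Omega_{1+2^{-n}}\times(-\tfrac12-2^{-n-1},0),\qquad Y_n=\iint_{Q^n}(\zeta-k_n)_+^2.
\]
We may assume $Y_0\le1$. Put $k=(k_n+k_{n+1})/2$ and $\Phi(w)=\int_w^1(\zeta(s)-k)_+ds$, where $\zeta$ is regarded as a function of $w$. Then $0\le\Phi\le\mathbf 1_{\{\zeta>k\}}$, and $\Phi\ge c4^{-n}$ on $\{\zeta>k_{n+1}\}$. Moreover $|Q^n\cap\{\zeta>k\}|\le C4^nY_n$.

Let $\chi$ be a parabolic cutoff between $Q^{n+1}$ and $Q^n$. By \eqref{chain} and Young's inequality,
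\[
E_n:=\sup_t\int\Phi\chi^2+\iint|\nabla(\chi(\zeta-k)_+)|^2\le C^{n+1}(Y_n+Y_n^{3/4}).
\]
The last term bounds the drift contribution $\iint\Phi|u||\nabla\chi^2|$, by H\"older's inequality with $u\in L^4$. H\"older's inequality and the embedding $H^1\subset L^8$ now give
\[
Y_{n+1}\le\Big(C4^n\sup_t\int\Phi\chi^2\Big)^{3/4}\int\|\chi(\zeta-k)_+\|_{L^8}^2dt\le C^{n+1}E_n^{3/4}(E_n+Y_n)\le C^{n+1}Y_n^{21/16}.
\]
So $Y_n\to0$ if $Y_0$ is small. Then $\zeta\le1/2$, and hence $w\ge1/2$, on the limiting cylinder.
\end{proof}

The next lemma is the classical growth lemma for uniformly parabolic equations.

\begin{lem}\label{lin}
For each $\Lambda$ there is $\tau_0\in(0,1]$, and for each $\tau\in(0,\tau_0]$ there is $\delta>0$, with the following property. Let $t_2=t_1+\tau\kappa r^2$. On $\Omega_{4r}\times(t_1,t_2)$ let $w\ge0$, and let $\Lambda^{-1}\le\kappa\A\le\Lambda$ wherever $w<\sigma$. Suppose that $w(t_1)\ge\sigma$ on at least half of $\Omega_r$, and that $r\le\delta\sigma$. Then $w\ge\delta\sigma$ on $\Omega_r\times(\frac{t_1+t_2}2,t_2)$.
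\end{lem}

\begin{proof}
Rescale by \eqref{scal} with $\lambda=\sigma$. The time interval becomes $(0,\tau)$, and $|G|\le C\delta$. Let $f\in C^{1,1}$ be convex, vanish on $[1,\infty)$ and satisfy $(f')^2\le2f''$. Let $\chi(x)$ be a cutoff. In \eqref{chain} write the drift term as $-\int f'(w)\,u\cdot\nabla w\,\chi^2$. Young's inequality gives
\begin{equation}\label{f}
\frac d{dt}\int f(w)\chi^2+c\int f''(w)|\nabla w|^2\chi^2\le C(1+\delta^2\sup f'').
\end{equation}

First take $f=(1-w)_+^2$, with $\chi$ a cutoff between $B_1$ and $B_2$. Then $\int(1-f(w))\chi^2\ge|\Omega_1|/2-C\tau$. If $\tau_0$ is small, there is therefore $c_1>0$ such that $|\{w(t)\ge c_1\}\cap\Omega_2|\ge c_1$ for all $t\in(0,\tau)$.

Next take $f(w)=w+\delta-1-\log(w+\delta)$ for $w\le1-\delta$, and $f=0$ otherwise. Let $\chi$ be a cutoff between $B_2$ and $B_4$. Here $f\le\log(1/\delta)$ and $(f')^2\le f''\le\delta^{-2}$. So \eqref{f} gives $\int_0^\tau\!\int_{\Omega_2}|\nabla f(w)|^2\le C\log(1/\delta)$. By \eqref{P0}, applied to $(f(w)-\log(1/c_1))_+$, we also have $\int_0^\tau\!\int_{\Omega_2}f(w)^2\le C\log(1/\delta)$.

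Thus the part of $\Omega_2\times(0,\tau)$ where $w<2\delta$ has measure at most $C/\log(1/\delta)$. For small $\delta$, Lemma \ref{DG}(a) applies in the original variables, with $(2\delta\sigma,\tau\kappa,\Lambda/\tau)$ in place of $(\lambda,\kappa,\Lambda)$.
\end{proof}

The barrier gives the corresponding statement at the singular level $v=0$.

\begin{lem}\label{pos}
For each $\eta>0$ there is $\tau_1\in(0,1]$, and for each $\tau\in(0,\tau_1]$ there is $\delta>0$, with the following property. Let $0<\sigma\le1$ and $t_2=t_1+\tau\sigma r^2$. If $\int_{\{v(t_1)\ge\sigma\}}\omega(t_1)\ge\eta$, then $v\ge\delta\sigma$ on $\Omega_r\times(\frac{t_1+t_2}2,t_2)$.
\end{lem}

\begin{proof}
Replacing $(\sigma,\tau)$ by $(\sigma_0\sigma,\tau/\sigma_0)$, we may assume $\sigma\le\sigma_0$. Constants in this proof may depend on $\eta$. Use the time $s=(t-t_1)/(\sigma r^2)\in[0,\tau]$, and denote $d/ds$ by a dot. For integers $k\ge0$ put
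\[
\zeta_k=\log_+\frac{e^{-k}\sigma r^2\omega}v=(\zeta_0-k)_+,\qquad Y_k=\int_\Omega\Theta(\zeta_k)\,\omega\in[0,C].
\]
Let $\varkappa=C\sigma r(1+\|q\|)$, so that $\int_0^\tau\varkappa^2ds\le C$. Lemma \ref{barrier} with $N=e^{-k}\sigma$ gives
\begin{equation}\label{Y0}
e^{-k}\dot Y_k+c\|\nabla\zeta_k\|^2\le C\fint_{\Omega_r}\zeta_k+C+e^{-k}\varkappa.
\end{equation}
By \eqref{U} and \eqref{omega}, also $|\frac d{ds}\int\omega|\le\varkappa$.

\emph{Step 1: mass persists.} Let $Z=\int\omega-Y_0=\int(1+\zeta_0)e^{-\zeta_0}\omega$. Then $Z(0)\ge\eta$. As long as $Z\ge\eta/2$, the set $\{\zeta_0\le C\}$ has $\omega$-measure at least $\eta/4$, for a suitable $C$. By \eqref{WP}, for all $k$,
\begin{equation}\label{Y1}
\fint_{\Omega_r}\zeta_k+\Big(\int_\Omega\zeta_k^2\,\omega\Big)^{1/2}\le C(1+\|\nabla\zeta_k\|).
\end{equation}
Inserting this in \eqref{Y0} gives
\begin{equation}\label{Y2}
e^{-k}\dot Y_k+c\|\nabla\zeta_k\|^2\le C+e^{-k}\varkappa.
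\end{equation}
The case $k=0$ yields $Z(s)\ge\eta-C\sqrt s$. If $\tau_1$ is small, continuity shows that $Z\ge\eta/2$ on all of $[0,\tau]$. So \eqref{Y1} and \eqref{Y2} hold there.

\emph{Step 2: for each $\eps>0$ there is $k=k(\eps,\eta,\tau)$ such that $e^{-k}\le\tau/4$ and $Y_k\le\eps$ on $[\tau/4,\tau]$.}
Call a time $k$-good if $\|\nabla\zeta_k\|^2\le C_1$. At almost all other times, $\dot Y_k\le-e^k(cC_1-C)+\varkappa$. Fix $C_1$ large. Since $Y_k$ is bounded, every interval $(s-e^{-k},s)\subset(0,\tau)$ then contains a set of $k$-good times of positive measure. Between their essential supremum and $s$ we have $\dot Y_k\le\varkappa$. So the interval contains a time $s'$ with
\begin{equation}\label{good}
Y_k(s)\le Y_k(s')+C_2e^{-k/2},\qquad\int_\Omega\zeta_k^2(s')\,\omega(s')\le C_2.
\end{equation}

Choose $K$ with $C_2/K^2\le\eps/4$, and let $c_K=\min_{[0,K]}(\Theta(\cdot+1)-\Theta)\in(0,1)$. Choose $k_0$ with $e^{-k_0}\le\tau/4$ and $C_2e^{-k_0/2}\le c_K\eps/4$. Put $s_{k_0}=0$, and $s_k=s_{k-1}+e^{-k}\le\tau/4$ for $k>k_0$. Let $y_k=\max_{[s_k,\tau]}Y_k$.

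Suppose $k>k_0$ and $y_k>\eps$. Apply \eqref{good} at a point where $y_k$ is attained. Then $s'\ge s_{k-1}$ and $Y_k(s')\ge y_k-c_K\eps/4\ge3\eps/4$. So $\{0<\zeta_k(s')\le K\}$ has $\omega$-measure at least $\eps/2$. On this set $\zeta_{k-1}=\zeta_k+1$, and therefore
\[
y_{k-1}\ge Y_{k-1}(s')\ge Y_k(s')+c_K\eps/2\ge y_k+c_K\eps/4.
\]
This can happen for at most $C/(c_K\eps)$ consecutive values of $k$. Since $Y_k$ is nonincreasing in $k$, the claim follows.

\emph{Step 3: the pointwise bound.} Take $k$ from Step 2, and a constant $c_1>0$ with $r^2\omega\ge c_1$ on $\Omega_{2r}$. Put $\lambda=c_1\sigma e^{-k-1}$ and $\zeta=\log_+(\lambda/v)$. Then $\zeta\le(\zeta_k-1)_+$ on $\Omega_{2r}$. For $s\ge\tau/4$, Step 2 gives $|\{\zeta>0\}\cap\Omega_{2r}|\le C\eps r^2$. By \eqref{PT} and \eqref{Y1},
\[
\fint_{\Omega_{2r}}\zeta^2\le C\eps^{1/2}\Big(\fint_{\Omega_{2r}}\zeta_k^4\Big)^{1/2}\le C\eps^{1/2}(1+\|\nabla\zeta_k\|^2).
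\]
A $t$-interval of length $\lambda r^2$ has $s$-length $c_1e^{-k-1}\le\tau/4$. By \eqref{Y2}, the mean of $\|\nabla\zeta_k\|^2$ over such an interval is bounded independently of $k$. For small $\eps$, Lemma \ref{DG}(b) thus applies on each such interval ending at some $s\in[\tau/2,\tau]$. It gives $v\ge\lambda/2$ on the required set.
\end{proof}

\begin{prop}\label{holder}
We have $1-|\vp|\ge ct$. There is $\alpha_0\in(0,1]$ such that $\osc_{Q_r(x_0,t_0)}\vp\le C(r/\sqrt{t_0})^{\alpha_0}$ for $r\le\sqrt{t_0}$.
\end{prop}

\begin{proof}
Let $2\sigma_1=1-|\fint\vp_0|$. By conservation of mass, $|\{v(t)\ge\sigma_1\}|\ge\sigma_1|\Omega|/2$ for all $t$. For $r=r_0$ we have $\omega\ge c$ on $\Omega$. Apply Lemma \ref{pos} with $t_2=t$, $\sigma=\sigma_1t/T$ and a fixed small $\tau$. As $x_0$ and $\varsigma$ are arbitrary, the first assertion follows.

Now fix $(x_0,t_0)$ and $R=c\sqrt{t_0}\le\min(r_0,\sqrt{t_0})$. By \eqref{omega}, a set filling half of $\Omega_r$ has $\omega$-measure at least a fixed $\eta$. We use Lemma \ref{pos} with this $\eta$. At time $t_0-\tau_1R^2$, one of the functions $1\pm\vp$ is at least $1$ on half of $\Omega_R$. It is therefore at least $c$ on $Q^*=\Omega_R\times(t_0-\tau_1R^2/2,t_0)$. Let $v$ be the \emph{other} function. By \eqref{flux1},
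\begin{equation}\label{onephase}
c\le\A v\le C\qquad\text{on }Q^*.
\end{equation}

For suitable small constants $\delta_1$ and $\gamma$, we construct nested intervals $[v_n^-,v_n^+]$ of length $o_n=2(1-\delta_1)^n$ that contain the values of $v$ on
\[
Q^n=\Omega_{4R_n}\times(t_0-v_n^+R_n^2,t_0)\subset Q^*,\qquad R_n=\gamma^{n+1}R.
\]
Start with $[0,2]$. In step $n$ we use $r=R_n$, $\kappa=v_n^+$, $t_2=t_0$ and $t_1=t_0-\tau\kappa r^2$. On at least half of $\Omega_r$, one of the following holds:
\[
\text{(i)}\quad v(t_1)\le v_n^+-o_n/2,\qquad\qquad\text{(ii)}\quad v(t_1)\ge v_n^-+o_n/2\ge v_n^+/2.
\]
In case (i), Lemma \ref{lin} applies to $w=v_n^+-v$ with $\sigma=o_n/2$ and a fixed $\Lambda$, by \eqref{onephase} and because $v>v_n^+/2$ on $\{w<\sigma\}$. It gives $v\le v_n^+-\delta o_n/2$. In case (ii), Lemma \ref{pos} applies with $\sigma=v_n^+/2$. Fix $\tau=\min(\tau_0(\Lambda),\tau_1/2)$, and write the conclusion in case (ii) as $v\ge2\delta_*v_n^+$. If $v_n^-\le\delta_*v_n^+$, this gives $v\ge v_n^-+\delta_*o_n$.

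If instead $v_n^->\delta_*v_n^+$, then $\kappa\A$ lies between fixed positive constants on all of $Q^n$. In this situation we use a smaller fixed $\tau$, suited to these constants. We apply Lemma \ref{lin} to $v_n^+-v$ in case (i) and to $v-v_n^-$ in case (ii).

In every case the oscillation on $\Omega_r\times(t_0-\tau\kappa r^2/2,t_0)$ is at most $(1-\delta_1)o_n$, with $\delta_1$ independent of $n$ and $\gamma$. For small $\gamma$ this cylinder contains $Q^{n+1}$, and the condition $R_n\le\delta o_n/2$ of Lemma \ref{lin} holds for all $n$. This completes the induction. Since $v_n^+\ge o_n$, the cylinder $Q^n$ contains $Q_\varrho(x_0,t_0)$ with $\varrho=(1-\delta_1)^{n/2}R_n$. The oscillation bound follows.
\end{proof}

\section{The Morrey estimate for the flux}\label{s4}

Where $v$ is small, $q$ behaves like $\nabla\log v$, and continuity of $v$ says nothing about it. We therefore use the barrier again, with a height $N(t)$ that follows the local size of $v$.

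\begin{lem}\label{hole}
Let $I\subset(0,T]$ be a compact interval, and let $v\le\sigma\le\sigma_0$ on $\Omega_{2r}\times I$. Put $X_\varrho(t)=\|\nabla\log v(t)\|_{L^2(\Omega_\varrho)}$ and $\mathrm{Err}=\sigma r^2+(\sigma+r)|I|$. Then for every $\eps>0$,
\begin{equation}\label{H}
\int_IX_r^2\le\eps\int_IX_{2r}^2+C_\eps\int_I\min(1,X_{2r}^2-X_r^2)+C_\eps\,\mathrm{Err}.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $n\ge1$ and put $d=r/(3n)$. For $0\le i<n$ let $\varrho_i=r+(3i+1)d$. The sets $\mathcal O_i=\Omega_{\varrho_i+2d}\setminus\Omega_{\varrho_i-d}$ are disjoint and lie in $\Omega_{2r}\setminus\Omega_r$. Write $X=X_{2r}$ and $b_i=\|\nabla\log v\|_{L^2(\mathcal O_i)}$. In this proof, constants without subscripts do not depend on $n$ or $\eps$.

Fix $i$, and write $\varrho=\varrho_i$ and $b=b_i$. Let $\chi$ be a cutoff between $B_\varrho$ and $B_{\varrho+d}$. Put $\mathfrak m=\int_\Omega\chi^2$, which is comparable to $r^2$, and $\langle f\rangle=\mathfrak m^{-1}\int_\Omega f\chi^2$. Define
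\[
N=\langle v^2\rangle^{1/2},\qquad y=\frac vN,\qquad D=\int_\Omega\frac{|\nabla y|^2}y\chi^2.
\]
Then $0<N\le\sigma$, by Proposition \ref{holder}, and $\langle y^2\rangle=1$. We can write $y=e^f/\langle e^{2f}\rangle^{1/2}$, where $f=\log v-\fint_{\Omega_{2r}}\log v$. By \eqref{PT} and Jensen's inequality,
\begin{equation}\label{y}
\langle y^4\rangle\le C_K\quad\text{if }X\le K,\qquad\qquad\langle(y-1)^2\rangle^{1/2}\le C\min(1,X).
\end{equation}
For the second bound when $X\le1$, use $\langle(y-1)^2\rangle\le4\langle(e^f-1)^2\rangle$ and $|e^f-1|\le|f|e^{|f|}$.

\emph{Step 1: the evolution of $N$.} By \eqref{chain},
\[
\mathfrak mN'=-\int j\cdot\nabla(y\chi^2)+\frac12\int vy\,u\cdot\nabla\chi^2,\qquad
\mathfrak m\langle v\rangle'=-\int j\cdot\nabla\chi^2+\int v\,u\cdot\nabla\chi^2.
\]
Here $j=\A v\,\nabla\log v+G$ with $c\le\A v\le C$. The drift terms are bounded by $C_n\sigma$. The terms containing $G$ are bounded by $CrD^{1/2}+C_nr$. Hence
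\begin{align}
r^2(N')_+&\le C_n(b+\sigma+r),\label{N}\\
\mathfrak m(N-\langle v\rangle)'+cD&\le C_n\big(b\,\langle(y-1)^2\rangle^{1/2}+\sigma+r\big).\notag
\end{align}
Since $0\le N-\langle v\rangle\le\sigma$, the second inequality and \eqref{y} give
\begin{equation}\label{D}
\int_ID\le C_n\int_Ib\min(1,X)+C_n\mathrm{Err}.
\end{equation}

\emph{Step 2: the source term in \eqref{B}.} Let $\zeta$ be as in Lemma \ref{barrier}, with this $N$, and put $\Sigma=\fint_{\Omega_r}\zeta$. By \eqref{omega}, $\zeta\le\hat\zeta:=\log_+(1/(4y))$. We claim that at almost every time
\begin{equation}\label{Sigma}
\Sigma\le Cb^2+\eps X^2+C_{n,\eps}\big(D+\min(1,b^2)\big).
\end{equation}
We first prove
\begin{equation}\label{Sigma1}
\Sigma\le Cb^2+\tfrac\eps2X^2+C_{n,\eps}(1+D).
\end{equation}

Suppose $\int_{\Omega_\varrho}y^2\ge\mathfrak m/2$. Let $\theta r^2$ be the measure of $\Omega_\varrho\cap\{y>1/2\}$. The integral of $y^2$ over this set is at least $\mathfrak m/4$. Applying \eqref{PT} to $\sqrt y$ with $p=8$, we get
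\[
c\le\theta^{1/2}\Big(\fint_{\Omega_\varrho}y^4\Big)^{1/2}\le C\theta^{1/2}(1+D)^2.
\]
Now \eqref{P0} for $\hat\zeta$ gives $\Sigma\le C\theta^{-1/8}X\le C(1+D)^{1/2}X$. This implies \eqref{Sigma1}.

Otherwise the integral of $y^2$ over $\Omega_{\varrho+d}\setminus\Omega_\varrho$ is at least $\mathfrak m/2$. Cover this shell by at most $Cn^2$ sets $\Omega_d(x')$ centered in it. They lie in $\mathcal O_i$, and one of them, $B'$, satisfies $\fint_{B'}y^2\ge c$. The second inequality in \eqref{PT}, for $2\log y$ on $B'$, gives $-\fint_{B'}\log y\le C(1+b^2)$. Poincar\'e's inequality on $\Omega_{2r}$ then gives $\Sigma\le C(1+b^2)+C_nX$. So \eqref{Sigma1} holds again.

For large $K=K(n,\eps)$, \eqref{Sigma1} implies \eqref{Sigma} whenever $X>K$. Let now $X\le K$. By \eqref{y} and $\langle y^2\rangle=1$, the set $\Omega_{\varrho+d}\cap\{y>1/2\}$ has measure at least $c_Kr^2$. Apply \eqref{P0} on $\Omega_{\varrho+d}$ to $(1/2-y)_+$ and to $\hat\zeta$. The squared gradient of the first function is at most $\min(|\nabla y|^2/y,|\nabla\log v|^2)$. We obtain
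\[
|\Omega_r\cap\{\hat\zeta>0\}|\le C_Kr^2(D+b^2),\qquad\fint_{\Omega_r}\hat\zeta^2\le C_KX^2.
\]
Thus $\Sigma\le C_K(D+b^2)^{1/2}X$. Since $b\le K$, this proves \eqref{Sigma}.

\emph{Step 3: conclusion.} By \eqref{N} and \eqref{WP}, the term containing $N'$ in \eqref{B} is at most
\[
C_nb\min(1,\Sigma+\|\nabla\zeta\|)+C_n(\sigma+r)\le\tfrac c2\|\nabla\zeta\|^2+\Sigma+b^2+C_n\big(\min(1,b^2)+\sigma+r\big).
\]
To check this, bound the minimum by $1$ if $b\ge1$, and by $\Sigma^{1/2}+\|\nabla\zeta\|$ if $b<1$. Moreover $0\le\int V\Theta(\zeta)\le C\sigma r^2$ and $\int_INr\|q\|\le\sigma|I|+C\sigma r^2$. So \eqref{B} yields
\begin{equation}\label{gz}
\int_I\|\nabla\zeta\|^2\le C\int_I(\Sigma+b^2)+C_n\int_I\min(1,b^2)+C_n\mathrm{Err}.
\end{equation}

On $\Omega_r\cap\{\zeta\le1\}$ we have $y\ge c$, so $|\nabla\log v|^2\le C|\nabla y|^2/y$. The set $\Omega_r\cap\{\zeta>1\}$ has measure at most $Cr^2\Sigma$, and on it $|\nabla\log v|\le|\nabla\zeta|+C/r+g_*$. Therefore
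\[
X_r^2\le C(D+\|\nabla\zeta\|^2+\Sigma+r).
\]
Combine this with \eqref{gz}, \eqref{Sigma} and \eqref{D}. Since $b\le X$, we have $C_{n,\eps}\,b\min(1,X)\le\eps X^2+C'_{n,\eps}\min(1,b^2)$. The result is
\[
\int_IX_r^2\le C\int_I(b_i^2+\eps X^2)+C_{n,\eps}\int_I\min(1,b_i^2)+C_{n,\eps}\mathrm{Err}.
\]
Average over $i$ and use $\sum_ib_i^2\le X_{2r}^2-X_r^2$. Taking $n\ge1/\eps$ and renaming $\eps$ gives \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
By Proposition \ref{holder}, only the flux remains to be estimated. Let $s=r/\sqrt{t_0}$ be small, and put
\[
I=[t_0-r^2,t_0],\qquad\sigma=s^{\alpha_0/4},\qquad R=s^{-\alpha_0/16}r,\qquad e(x,\varrho)=\int_I\!\int_{\Omega_\varrho(x)}|q|^2.
\]
Then $r\le R\le\sigma\le\min(\sigma_0,r_0)$, $R/\sqrt{t_0}\le s^{1/2}$ and $\sigma R^2=s^{\alpha_0/8}r^2$. For every $x\in\overline\Omega$, the oscillation of $\vp$ on $\Omega_{2R}(x)\times I$ is at most $C\sigma^2\le\sigma/2$. So one of two cases occurs on this cylinder.

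\emph{Case A: $1-|\vp|\ge\sigma/2$.} Then $c\le\A\le C/\sigma$. Apply \eqref{chain} to $(v-v_*)^2\chi^2$, where $v_*$ is a value of $v$ on the cylinder and $\chi$ is a cutoff between $B_R(x)$ and $B_{2R}(x)$. This gives
\[
\iint\A|\nabla v|^2\chi^2\le C\sigma^4(R^2+r^2/\sigma)+CR^2r^2.
\]
Since $|q|^2\le C\sigma^{-1}\A|\nabla v|^2+C$ and $r\le\sigma$, we get $e(x,R)\le C\sigma R^2$.

\emph{Case B: $v\le\sigma$ for one choice of $\varsigma$.} Then $1+|q|$ and $1+|\nabla\log v|$ are comparable. Lemma \ref{hole} applies at each radius $\varrho\le R$, with $\mathrm{Err}\le3\sigma R^2$.

Let $e_*=\sup_xe(x,R)$, which is finite. By covering, $e(x,2R)\le Ce_*$. Case A and \eqref{H} at radius $R$ give $e_*\le C\eps e_*+C_\eps r^2$. Hence $e_*\le Cr^2$.

If $x_0$ is in Case A, then $e(x_0,r)\le Cs^{\alpha_0/8}r^2$ and we are done. In Case B put $P(\varrho)=\int_IX_\varrho^2$. Then $P(R)\le Cr^2$. For $\varrho\le R$, \eqref{H} with $\eps=1/2$ gives
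\[
P(\varrho)\le\tfrac12P(2\varrho)+C\big(P(2\varrho)-P(\varrho)\big)+C\sigma R^2.
\]
Thus $P(\varrho)\le\frac{C+1/2}{C+1}P(2\varrho)+\sigma R^2$. Iteration yields, for some $\gamma>0$,
\[
P(r)\le C(r/R)^\gamma r^2+C\sigma R^2\le C\big(s^{\gamma\alpha_0/16}+s^{\alpha_0/8}\big)r^2.
\]
Finally, $e(x_0,r)\le CP(r)+Cr^4$, which proves \eqref{morrey}.
\end{proof}

\section{The linear momentum equation}\label{s5}

Fix a weak solution and write $\nu=\nu(\vp)$. We use $\|\cdot\|_I$ for the norm of $L^2(\Omega\times I)$. For $I=(t_1,t_2)$ with $t_1>0$, put $\ell=\min(t_1,|I|)$ and
\[
\XX(I)=H^1(I;\bH)\cap L^2(I;\bW),\qquad[z]_I=\|z_t\|_I+\|\nabla z\|_{L^2(I;H^1)}+\|\nabla z\|_{L^\infty(I;L^2)}.
\]
Constants do not depend on $I$. By Ladyzhenskaya's inequality, $\|\nabla z\|_{L^4(\Omega\times I)}\le C[z]_I$. The first lemma is a trace inequality of Fefferman--Phong type.

\begin{lem}\label{trace}
For $r\le c\sqrt\ell$ and $z\in H^1(I;L^2)\cap L^2(I;H^2)$,
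\[
\big\||q|\nabla z\big\|_I^2\le C(r/\sqrt\ell)^\alpha\big(\|z_t\|_I^2+\|\nabla^2z\|_I^2+r^{-2}\|\nabla z\|_I^2\big).
\]
\end{lem}

\begin{proof}
For $\varrho\le r$ let $K_\varrho(x,t)=\Omega_\varrho(x)\times(I\cap(t-\varrho^2,t+\varrho^2))$. Its measure is comparable to $\varrho^4$. By \eqref{morrey}, $\iint_{K_\varrho}|q|^2\le C\varrho^2(\varrho/\sqrt\ell)^\alpha$. Let $f_\varrho(x,t)$ be the mean of $\nabla z$ over $K_\varrho(x,t)$. Then
\[
|f_{\varrho/2}-f_\varrho|^2\le C\fint_{K_\varrho}|\nabla z-f_\varrho(x,t)|^2\le C\varrho^{-2}\iint_{K_\varrho}(|z_t|^2+|\nabla^2z|^2).
\]
For the last step, take $\eta\in C_c^\infty(\Omega_\varrho(x))$ with $\int\eta=1$ and $|\nabla\eta|\le C\varrho^{-3}$. Compare $\nabla z$ with $\int\eta\nabla z$ by \eqref{PT}, and use $\frac d{dt}\int\eta\nabla z=-\int z_t\otimes\nabla\eta$.

The relation $(x',t')\in K_\varrho(x,t)$ is symmetric. Fubini's theorem therefore gives
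\[
\big\||q|(f_{\varrho/2}-f_\varrho)\big\|_I^2\le C(\varrho/\sqrt\ell)^\alpha(\|z_t\|_I^2+\|\nabla^2z\|_I^2),\qquad
\big\||q|f_r\big\|_I^2\le C(r/\sqrt\ell)^\alpha r^{-2}\|\nabla z\|_I^2.
\]
Sum the square roots over $\varrho=2^{-i}r$, and use $f_\varrho\to\nabla z$ a.e.
\end{proof}

Define
\[
\cL_\pm z=\pm(\rho z_t+M\cdot\nabla z)-\dv(2\nu\D z).
\]
By \eqref{flux1}, $|M|+|\nabla\nu|\le C(1+|u|+|q|)$. So Lemma \ref{trace} shows that $\cL_\pm$ maps $\XX(I)$ boundedly into $L^2(\Omega\times I)$. For $y,z\in\XX(I)$,
\begin{equation}\label{greenid}
\frac d{dt}(\rho y,z)=(\cL_+y,z)-(y,\cL_-z),\qquad(\cL_\pm z,z)=\pm\frac12\frac d{dt}(\rho z,z)+2\|\sqrt\nu\,\D z\|^2.
\end{equation}
For $y,z\in C^1(\bar I;\bW)$ this follows by testing $\rho_t+\dv M=0$ with $y\cdot z$. The general case follows by density.

\begin{lem}\label{maxreg}
Put $t_+=t_1$ and $t_-=t_2$. The map $z\mapsto(\PP\cL_\pm z,z(t_\pm))$ is an isomorphism from $\XX(I)$ onto $L^2(I;\bH)\times\bV$, and
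\begin{equation}\label{MR}
[z]_I\le C\big(\|\PP\cL_\pm z\|_I+\|\nabla z(t_\pm)\|+\ell^{-1/2}\|\nabla z\|_I\big).
\end{equation}
\end{lem}

\begin{proof}
We treat $\cL_+$. The proof for $\cL_-$ is the same with time reversed. We need the local Stokes estimate
\begin{equation}\label{stokes}
\|\nabla^2z\|_{L^2(\Omega_r)}\le C\big(\|\nabla\pi-\Delta z\|_{L^2(\Omega_{2r})}+r^{-1}\|\nabla z\|_{L^2(\Omega_{2r})}\big),\qquad z\in\bW,\ \pi\in H^1.
\end{equation}
To obtain it, start from the global estimate $\|y\|_{H^2}\le C(\|\nabla p-\Delta y\|+\|\dv y\|_{H^1})$ for $y\in H^2\cap H^1_0$ \cite[Ch.~I, \S2]{T}. Take $y=\chi(z-z_*)$ and $p=\chi(\pi-\pi_{\Omega_{2r}})$, where $\chi$ is a cutoff between $B_r$ and $B_{3r/2}$. Here $z_*=0$ if $B_{3r/2}$ meets $\partial\Omega$, and $z_*=z_{\Omega_{2r}}$ otherwise. Then use the inequalities of Poincar\'e and Ne\v cas, with all norms in $L^2(\Omega_{2r})$:
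\[
\|z-z_*\|\le Cr\|\nabla z\|,\qquad\|\pi-\pi_{\Omega_{2r}}\|\le C(r\|\nabla\pi-\Delta z\|+\|\nabla z\|).
\]
The constants are uniform because the sets $\Omega_{2r}$ are uniformly star-shaped \cite[\S III.3]{G}.

Let $\eps>0$. By Theorem \ref{scalar}, we can choose $r=c_\eps\sqrt\ell$ so that $\nu$ oscillates by at most $\eps$ on each $K_{2r}(x,t)$, and the prefactor in Lemma \ref{trace} is at most $\eps^2$. Write $\rho z_t-\nu\Delta z+\nabla\pi=f$ with $f\in L^2(I;\bH)$. Split $u$ into a bounded field and a field of norm at most $\eps$ in $L^4(\Omega\times(0,T))$. Then
\[
\|f\|_I\le\|\PP\cL_+z\|_I+C\|(1+|u|+|q|)\nabla z\|_I\le\|\PP\cL_+z\|_I+C\eps[z]_I+C_\eps\ell^{-1/2}\|\nabla z\|_I.
\]
A partition of unity gives $\tilde\nu\ge\min\nu$ with $|\tilde\nu-\nu|\le\eps$, $|\nabla\tilde\nu|\le C/r$ and $|\tilde\nu_t|\le C/r^2$. Multiply the equation by $z_t$ and integrate $(\tilde\nu\Delta z,z_t)$ by parts. This gives
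\[
\|z_t\|_I+\|\nabla z\|_{L^\infty(I;L^2)}\le C\big(\|\nabla z(t_1)\|+\|f\|_I+\eps\|\nabla^2z\|_I+r^{-1}\|\nabla z\|_I\big).
\]
At each time, freeze $\nu$ on $\Omega_{2r}(x)$, apply \eqref{stokes}, and sum over a cover with bounded overlap. This gives
\[
\|\nabla^2z\|_I\le C\big(\|f\|_I+\|z_t\|_I+\eps\|\nabla^2z\|_I+r^{-1}\|\nabla z\|_I\big).
\]
For small $\eps$, these three inequalities imply \eqref{MR}.

Both \eqref{MR} and \eqref{greenid} hold uniformly for $(1-\lambda)(\partial_t-\Delta)+\lambda\cL_+$, $0\le\lambda\le1$. Indeed, this operator has the coefficients $(1-\lambda+\lambda\rho,\ \lambda M,\ 1-\lambda+\lambda\nu)$ in place of $(\rho,M,\nu)$. The second identity in \eqref{greenid} bounds $\|\nabla z\|_I$ by the data. The method of continuity, starting from the Stokes system, now gives solvability.
\end{proof}

The field $\vp\nabla F'(\vp)$ is a gradient, and $\vp\nabla(a\vp)=\nabla(a\vp^2/2)+\vp^2\nabla a/2$. So in \eqref{wNS} we may replace $-\vp\nabla\mu$ by the bounded field
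\[
f(\vp)=\vp\,\nabla J*\vp-\tfrac12\vp^2\nabla a.
\]
For $0<S\le T$ put $S_k=2^{-k}S$ and $I_k=(S_{k+1},S_k)$, $k\ge0$.

\begin{prop}\label{reg}
Every weak solution satisfies $u\in\XX((s,T))$ for all $s>0$, and $\PP\cL_+u=\PP(f(\vp)+h)$. Moreover,
\begin{gather}
\sum_{k\ge0}S_k[u]_{I_k}^2\le C\,\Xi(S)^2,\qquad\Xi(S)^2:=\|\nabla u\|_{(0,S)}^2+S,\label{dyu}\\
|(\rho u(t)-\rho u(0),y)|\le C\sqrt t\,\|\nabla y\|\qquad\text{for }y\in\bV.\label{init}
\end{gather}
\end{prop}

\begin{proof}
Take $s>0$ with $u(s)\in\bV$, and let $I=(s,T)$. Let $\tilde u\in\XX(I)$ solve $\PP\cL_+\tilde u=\PP(f(\vp)+h)$ with $\tilde u(s)=u(s)$. For $z\in C^1(\bar I;\bW)$ with $z(T)=0$, \eqref{wNS} gives
\[
\int_I(u,\cL_-z)=(\rho u,z)(s)+\int_I(f(\vp)+h,z).
\]
By density this holds for all $z\in\XX(I)$ with $z(T)=0$. By \eqref{greenid}, $\tilde u$ satisfies the same identity. Since $\PP\cL_-z$ ranges over all of $L^2(I;\bH)$, we get $u=\tilde u$.

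Choose $s\in I_{k+1}$ with $\|\nabla u(s)\|^2\le CS_k^{-1}\|\nabla u\|_{I_{k+1}}^2$, and apply \eqref{MR} on $(s,S_k)$. We obtain
\[
S_k[u]_{I_k}^2\le C\|\nabla u\|_{I_k\cup I_{k+1}}^2+CS_k\|f(\vp)+h\|_{I_k\cup I_{k+1}}^2.
\]
Summation gives \eqref{dyu}.

Next apply Lemma \ref{trace} on $I_k$ to $e^{ix_1/r}u$, with $r=c\sqrt{S_k}$. Since $|u|\le r|\nabla(e^{ix_1/r}u)|$,
\[
\big\||q|u\big\|_{I_k}^2\le C\big(S_k[u]_{I_k}^2+\|\nabla u\|_{I_k}^2+S_k^{-1}\|u\|_{I_k}^2\big)\le C.
\]
As $u\in L^4$, also $\||M|u\|_{I_k}\le C$. With $S=t$ we get $\int_0^t\||M|u\|\le C\sum_kS_k^{1/2}\le C\sqrt t$. Integrating \eqref{wNS} now proves \eqref{init}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Existence is \cite[Theorem 1]{F}. The separation and the weighted regularity follow from Theorem \ref{scalar} and \eqref{dyu}. It remains to prove uniqueness, the energy identity and continuity at $t=0$.

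Let $(u_1,\vp_1)$ and $(u_2,\vp_2)$ be weak solutions with the same data. Put
\[
w=u_1-u_2,\qquad\psi=\vp_1-\vp_2,\qquad W=W(S)=\sup_{0<t\le S}t^{-1/2}\|w\|_{(0,t)}.
\]
Note that $W<\infty$, because $w\in L^\infty(0,T;\bH)$. Constants below do not depend on $S$.

\subsection*{Step 1: the order parameter}
Write $q_i=\nabla B_i+H_i$, where
\[
B_i=\int_0^{\vp_i}m(s)(F''(s)+a)\,ds,\qquad H_i=m(\vp_i)(\vp_i\nabla a-\nabla J*\vp_i)-\nabla a\int_0^{\vp_i}m(s)\,ds.
\]
Then $B_i\in L^2(0,T;H^1)$, since it is a Lipschitz function of $x$ and $\log\frac{1+\vp_i}{1-\vp_i}$. Moreover
\[
(B_1-B_2,\psi)\ge c\|\psi\|^2,\qquad\|H_1-H_2\|+\|f(\vp_1)-f(\vp_2)\|\le C\|\psi\|.
\]
The function $\psi$ has mean zero. Let $\xi$ be the gradient field with $\dv\xi=\psi$ and $\xi\cdot n=0$. Then $\|\xi\|_{H^1}\le C\|\psi\|$ and $\xi(0)=0$. By \eqref{wCH},
\begin{equation}\label{xit}
\xi_t=(1-\PP)(q_1-q_2-\vp_1w-\psi u_2)\in L^2(\Omega\times(0,T)).
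\end{equation}
Multiply by $\xi$ and use $|(\psi u_2,\xi)|\le C\|u_2\|_{L^4}\|\psi\|^{3/2}\|\xi\|^{1/2}$. This gives
\[
\frac d{dt}\|\xi\|^2+c\|\psi\|^2\le C(1+\|u_2\|_{L^4}^4)\|\xi\|^2+2\|w\|\|\xi\|.
\]
By the inequalities of Gronwall and Ladyzhenskaya, for $t\le S$,
\begin{equation}\label{psi}
\|\psi\|_{(0,t)}+\|\xi\|_{L^4(\Omega\times(0,t))}\le C\int_0^t\|w\|\le CtW.
\end{equation}
By \eqref{xit}, the difference of the mass fluxes is
\begin{equation}\label{dM}
M_1-M_2=-\beta\xi_t+R'+R'',\qquad R'=\PP\big(\rho_1w-\beta(H_1-H_2)\big),\quad R''=\beta\,\PP(\psi u_2).
\end{equation}

\subsection*{Step 2: the dual problem}
Let $\cL_\pm$ have the coefficients of the first solution. By Lemma \ref{maxreg} there is $z$, belonging to $\XX((s,S))$ for every $s>0$, such that
\[
\PP\cL_-z=w\quad\text{on }(0,S),\qquad z(S)=0.
\]
By \eqref{greenid}, $\sup_t\|z\|+\|\nabla z\|_{(0,S)}\le C\sqrt S\,\|w\|_{(0,S)}$. Apply \eqref{MR} as in the proof of \eqref{dyu}, starting from a suitable time in $I_{k-1}$, or from $S$ if $k=0$. This gives
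\begin{equation}\label{dyz}
\sum_{k\ge0}S_k[z]_{I_k}^2\le CS\|w\|_{(0,S)}^2.
\end{equation}
By Proposition \ref{reg} and \eqref{greenid},
\begin{align*}
\|w\|^2+\frac d{dt}(\rho_1w,z)=(\cL_+w,z)={}&(f(\vp_1)-f(\vp_2),z)-(2(\nu_1-\nu_2)\D u_2,\D z)\\
&-\big(\beta\psi\,\partial_tu_2+(M_1-M_2)\cdot\nabla u_2,\ z\big).
\end{align*}

We have no bound for $\xi_t$ in terms of $W$. However, $\dv\xi=\psi$ gives the cancellation
\[
(\psi\,\partial_tu_2-\xi_t\cdot\nabla u_2,z)=-\frac d{dt}(\xi\cdot\nabla u_2,z)+(\xi\cdot\nabla u_2,z_t)-(\partial_tu_2,\xi\cdot\nabla z).
\]
If $u_2$ and $z$ are smooth in time, this is an integration by parts in $x$. It extends to $\XX((s,S))$ by density, because $\xi_t\in L^2$, $\xi\in L^4$ and $\psi\in L^\infty$. Using \eqref{dM} and integrating over $(s,S)$, we find
\begin{equation}\label{dual}
\|w\|_{(s,S)}^2=\mathcal B(s)+\int_s^S(f(\vp_1)-f(\vp_2),z)+\int_s^S\mathcal R,
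\end{equation}
where
\begin{align*}
\mathcal B&=(\rho_1w-\beta\,\xi\cdot\nabla u_2,z)=(\rho_1u_1-\rho_2u_2,z)+\beta(u_2,\xi\cdot\nabla z),\\
\mathcal R&=-(2(\nu_1-\nu_2)\D u_2,\D z)-\beta(\xi\cdot\nabla u_2,z_t)+\beta(\partial_tu_2,\xi\cdot\nabla z)-((R'+R'')\cdot\nabla u_2,z).
\end{align*}

\subsection*{Step 3: the estimates}
We claim that
\begin{equation}\label{Rk}
\int_{I_k}|\mathcal R|\le CWS_k[u_2]_{I_k}[z]_{I_k}.
\end{equation}
For the first three terms of $\mathcal R$, this follows from \eqref{psi} and H\"older's inequality with exponents $2,4,4$.

For the last term we use the div--curl theorem \cite{CLMS}. It states that if $R\in L^p(\R^2)$ is solenoidal and $\nabla y\in L^{p'}$, with $1<p<\infty$, then $R\cdot\nabla y$ lies in the Hardy space $\mathcal H^1$ with norm at most $C\|R\|_{L^p}\|\nabla y\|_{L^{p'}}$. Extend $R'$, $R''$, $u_2$ and $z$ by zero. The extensions of $R'$ and $R''$ are solenoidal, and $\|z\|_{BMO}\le C\|\nabla z\|$. Since $\PP$ is bounded on $L^2$ and $L^{4/3}$, we get
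\[
|((R'+R'')\cdot\nabla u_2,z)|\le C\big((\|w\|+\|\psi\|)\|\nabla u_2\|+\|\psi\|\|u_2\|_{L^4}\|\nabla u_2\|_{L^4}\big)\|\nabla z\|.
\]
Integration over $I_k$ and \eqref{psi} complete the proof of \eqref{Rk}.

By \eqref{init} for both solutions, \eqref{psi} and \eqref{dyz},
\[
\fint_{I_k}|\mathcal B|\le C(1+W)S_k^{1/2}[z]_{I_k}\longrightarrow0\qquad(k\to\infty).
\]
So $\mathcal B(s)\to0$ along a sequence $s\to0$. The force term in \eqref{dual} is at most $CS^2W\|w\|_{(0,S)}$. Sum \eqref{Rk} by the Cauchy--Schwarz inequality, using \eqref{dyu} for $u_2$ and \eqref{dyz}. Then \eqref{dual} gives
\[
S^{-1/2}\|w\|_{(0,S)}\le C\big(\Xi(S)+S^{3/2}\big)W(S).
\]
The right side is nondecreasing in $S$. Hence $W(S)\le C(\Xi(S)+S^{3/2})W(S)$. Since $\Xi(S)\to0$ as $S\to0$, we conclude that $W(S)=0$ for small $S$. By \eqref{psi}, the two solutions coincide on $[0,S]$.

Let $t_*$ be the supremum of the times up to which they coincide. By weak continuity they agree at $t_*$, and their common value satisfies (H4). If $t_*<T$, the argument above with initial time $t_*$ gives a contradiction. This proves uniqueness.

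\subsection*{Step 4: the energy identity}
For $t>0$, Proposition \ref{reg} and \eqref{greenid} give
\[
\frac12\frac d{dt}(\rho u,u)+2\|\sqrt\nu\,\D u\|^2=(h-\vp\nabla\mu,u).
\]
Since $\vp$ is separated from $\pm1$ for $t>0$, the chain rule gives $\frac d{dt}E(\vp)=(\vp u-q,\nabla\mu)$. Adding the two identities proves \eqref{EE} for $s>0$.

By uniqueness, our solution is the one constructed in \cite{F}. So $\limsup_{s\to0}\mathcal E(s)\le\mathcal E(0)$. As $s\to0$ we have $E(\vp(s))\to E(\vp_0)$, because $F$ is continuous on $[-1,1]$. Also $(\sqrt\rho\,u)(s)$ converges weakly in $L^2$ to $(\sqrt\rho\,u)(0)$. The bound on $\mathcal E$ makes this convergence strong. Thus $u(s)\to u_0$ in $\bH$ and $\mathcal E(s)\to\mathcal E(0)$. This proves $u\in C([0,T];\bH)$ and \eqref{EE} for $s=0$.\qed

\end{document}
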